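\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\rReach}{\mathsf{rReach}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\cH}{\check H}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
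\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\title{A $C^0$ Grasse-Sussmann Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a control system $\dot x=f(x,u)$ on a finite-dimensional manifold. When $f$ is continuously differentiable in $x$, theorems of Grasse and Sussmann assert that controllability can always be achieved with piecewise constant controls, and that small-time local controllability survives the reversal of time. We show that no derivative is needed: it is enough that $f$ be continuous and that relaxed controls have unique trajectories. Under this hypothesis the approximate, relaxed, piecewise constant, time-reversed and fixed-time notions of small-time local controllability all coincide. We also prove that the controllability properties of a locally Lipschitz differential inclusion are unaffected by convexification, and we extend Krener's accessibility theorem to continuous vector fields. The constant rank theorem, on which the classical proofs depend, is replaced by a stability property of compact sets of maximal topological dimension.
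\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}
\subsection{Problem Statement}
Let $\mM$ be a smooth, second countable, $n$-dimensional manifold without boundary, and let $U$ be a non-empty compact metric space. Let $f\colon\mM\times U\to T\mM$ be a continuous map such that $f_u:=f(\cdot,u)$ is a vector field for every $u\in U$. We study the control system
\begin{equation}\label{sys}
\dot x=f(x,u).
\end{equation}
The system $\dot x=-f(x,u)$ is called the \emph{reversed system}.

The smallest class of controls in common use consists of the \emph{piecewise constant} ones, which have finitely many switchings. The largest consists of the \emph{relaxed} ones. A relaxed control of duration $T$ is a measurable map $v$ from $[0,T]$ to the Borel probability measures on $U$, and its trajectories are the absolutely continuous solutions of
\[
\dot x(t)=\int_U f(x(t),u)\,v(t)(du).
\]
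Ordinary measurable controls lie between these two classes. We write $\Reach(T,x_*)$ and $\rReach(T,x_*)$ for the sets of points to which $x_*$ can be steered, in time at most $T$, by piecewise constant and by relaxed controls, respectively.

Fix a class of controls. The system is \emph{controllable} by that class if every point can be steered to every other one. It is \emph{small-time locally controllable} (STLC) from $x_*$ if, for every $T>0$, the points reached from $x_*$ in time at most $T$ form a neighborhood of $x_*$. It matters whether these notions depend on the class of controls and on the direction of time. Compactness arguments produce relaxed controls, whereas only much simpler ones can be implemented. Moreover, sufficient conditions for STLC are usually stated for the points reached \emph{from} $x_*$, whereas stabilization and minimum-time problems concern the points steered \emph{to} $x_*$. For differentiable systems one has the following answer.

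\begin{theorem}[$C^1$ Grasse-Sussmann theorem \cite{GS,Grasse92}]\label{classic}
Assume that $D_xf$ exists and is continuous on $\mM\times U$.
\begin{enumerate}[(i)]
\item If \eqref{sys} is controllable by measurable controls, then it is controllable by piecewise constant controls.
\item If \eqref{sys} is STLC from $x_*$ by piecewise constant controls, then so is the reversed system.
\end{enumerate}
\end{theorem}

See also \cite{Sussmann76,Grasse84,Sussmann87,Grasse95}, and \cite{Jafarpour,BCFS} for recent accounts of related results. No Lie bracket appears in Theorem~\ref{classic}, and its conclusions make sense for a continuous $f$. It is therefore natural to ask whether differentiability plays any role.

It certainly does in the proofs, which follow a method of Krener \cite{Krener} and Sussmann \cite{Sussmann76}. One regards the endpoint of a piecewise constant control as a function of the switching times and makes the rank of this function as large as possible. The constant rank theorem then gives a submanifold, to which all the fields $f_u$ must be tangent. This method fails already for Lipschitz fields, since the rank is then defined only almost everywhere and need not be constant on any open set.

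The non-smooth literature offers many \emph{sufficient conditions} for local controllability, based on linearization (see, e.g., \cite{Frankowska,BM}) or, for symmetric systems, on set-valued Lie brackets \cite{RS,FGR}. They say nothing about a system which is known to be controllable for some other reason. To our knowledge, the validity of Theorem~\ref{classic} has remained open even for locally Lipschitz $f$. In this paper we prove it, in a stronger form, under the following \emph{uniqueness hypothesis} alone:
\begin{enumerate}
\item[{\bf (UH)}] \emph{Two trajectories of the same relaxed control, defined on the same interval, coincide as soon as they agree at one instant.}
\end{enumerate}
Hypothesis {\bf (UH)} holds if $f$ satisfies a local Lipschitz or Osgood condition in $x$, uniformly in $u$. It also holds for every cascade $\dot x_i=g_i(x_1,\dots,x_{i-1},u)$, $i=1,\dots,n$, with arbitrary continuous $g_i$. Two questions have to be answered:
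\begin{enumerate}[{\bf (Q1)}]
\item \emph{What replaces the submanifold of maximal rank, and the tangency of the fields $f_u$ to it?}
\item \emph{How can an object built from piecewise constant controls constrain the relaxed trajectories?}
\end{enumerate}

For {\bf (Q1)}, we take a compact piece $K$ of the reachable set whose \emph{covering dimension} is maximal. We do not need $K$ to be a manifold. We use only that it carries a non-zero homology class of top degree. The support of such a class cannot be moved off itself without sweeping out a set of higher dimension (Section~\ref{s-dim}). For {\bf (Q2)}, we join two nearby piecewise constant controls by switching from one to the other at a variable instant. This gives a deformation of $K$ to which the previous remark applies, and the resulting inclusion passes to the relaxed limit (Section~\ref{s-flows}).

Our main result is the following (see Theorems~\ref{global} and~\ref{local} for more precise statements).

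\begin{theorem}[$C^0$ Grasse-Sussmann theorem]\label{main}
Let $f$ be continuous and satisfy {\bf (UH)}.
\begin{enumerate}[(i)]
\item If \eqref{sys} is controllable by relaxed controls, then it is controllable by piecewise constant controls.
\item Suppose that either \eqref{sys} or the reversed system is STLC from $x_*$ by relaxed controls. Then for every $T>0$ there is a neighborhood of $x_*$ any point of which can be steered to any other, in time exactly $T$, by a piecewise constant control.
\end{enumerate}
\end{theorem}

Examples~\ref{sharp} show that {\bf (UH)} cannot be replaced by one-sided uniqueness, nor by uniqueness for piecewise constant controls. In Theorem~\ref{inclusion} we prove the analogous result for locally Lipschitz differential inclusions with non-convex values, which in general cannot be written in the form \eqref{sys}. Finally, Theorem~\ref{krener} extends Krener's accessibility theorem to continuous vector fields, as a necessary and sufficient condition.

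\section{Stable Subsets of Finite-Dimensional Compacta}\label{s-dim}
We write $\dim$ for the covering dimension, and refer to \cite{HW} for the following facts. The dimension is monotone under inclusion. A compact subset of $\mM$ has dimension at most $n$, with equality if it has an interior point. A Lipschitz image of a compact subset of $\rr^k$ has dimension at most $k$, because its $(k+1)$-dimensional Hausdorff measure vanishes.

\begin{definition}[Thin deformation]
Let $K,N\subset\mM$ be compact. A \emph{thin deformation of $K$ over $N$} is a continuous map
\[
\Psi\colon (K\cap N)\times[0,1]\to\mM,\qquad (y,s)\mapsto\Psi_s(y),
\]
such that $\Psi_0$ and $\Psi_1$ are injective and the image of $\Psi$ has dimension at most $\dim K$.
\end{definition}

\begin{definition}[Stable subset]\label{stable-def}
A non-empty subset $S$ of a compact set $K\subset\mM$ is \emph{stable} in an open set $O\supset S$ if the following holds. For every compact $N\subset O$, every thin deformation $\Psi$ of $K$ over $N$, and every $z\in S\cap N$,
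\begin{equation}\label{stable}
\Psi_0(z)\notin\Psi\big((K\cap\partial N)\times[0,1]\big)\quad\Longrightarrow\quad\Psi_0(z)\in\Psi_1(S\cap N).
\end{equation}
\end{definition}

For instance, let $K$ be an arc and let $S$ be the arc without its ends. If a subarc is deformed inside a one-dimensional set, then a point of $S$ can be uncovered only if an end of the subarc passes through it. The next result, proved in Appendix~\ref{a-dim}, says that every compact set has a part which behaves in this way.

\begin{theorem}\label{stable-th}
Every non-empty compact set $K\subset\mM$ has a subset which is stable in some open set.
\end{theorem}

\begin{remark}
Theorem~\ref{stable-th} is a variant of the classical existence of homotopically stable points \cite{HP,BJ}, and it rests on Alexandroff's homological description of dimension. The transport of local homology classes along homotopies is also familiar from the study of homogeneous spaces (see, e.g., \cite{Bryant}). The feature we need is that $\Psi$ may leave $K$, provided that it does not raise the dimension.
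\end{remark}

\section{Relaxed Flows and a Confinement Property}\label{s-flows}
Hypothesis {\bf (UH)} is in force throughout this section.

\subsection{Relaxed Flows}
It is convenient to allow pauses. We add to $U$ an isolated point $\mathsf{o}$, called the \emph{rest value}, and set $f(\cdot,\mathsf{o}):=0$. For $T>0$, let $\mV_T$ be the set of relaxed controls of duration $T$ for the enlarged control set $U_{\mathsf o}:=U\cup\{\mathsf{o}\}$. We give it the usual weak$^*$ topology, in which $v_j\to v$ means that
\[
\int_0^T\!\!\int\varphi(t,u)\,v_j(t)(du)\,dt\longrightarrow\int_0^T\!\!\int\varphi(t,u)\,v(t)(du)\,dt\quad\text{for all }\varphi\in L^1\big([0,T];C(U_{\mathsf o})\big).
\]
The space $\mV_T$ is compact and metrizable, and the piecewise constant controls are dense in it \cite[Chapter~IV]{Warga}.

For $v\in\mV_T$, let $\Phi_v(x)$ be the value at time $T$ of the trajectory starting from $x$, when that trajectory exists on $[0,T]$. For a set $K$, we write $\Phi_v(K)$ for the image of the part of $K$ on which $\Phi_v$ is defined. The control ``first $v$, then $w$'' is denoted by $v*w$. It depends continuously on $(v,w)$, and $\Phi_{v*w}=\Phi_w\circ\Phi_v$. For $w_0,w_1\in\mV_T$ and $s\in[0,T]$, the \emph{splice} $[w_0,w_1]_s\in\mV_T$ is the control equal to $w_1$ on $[0,s)$ and to $w_0$ on $[s,T]$.

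The following standard facts are verified in Appendix~\ref{a-flows}.

\begin{lemma}\label{flows}
\begin{enumerate}[(i)]
\item The enlarged system satisfies {\bf (UH)}. The points $\Phi_v(x)$ with $v\in\mV_T$ form the set $\rReach(T,x)$, and those with $v$ piecewise constant form the set $\Reach(T,x)$.
\item The maps $(v,x)\mapsto\Phi_v(x)$ and $(v,x)\mapsto\Phi_v^{-1}(x)$ are defined on open subsets of $\mV_T\times\mM$ and are continuous. In particular, each $\Phi_v$ is a homeomorphism between open subsets of $\mM$.
\item Every neighborhood $\mN_1$ of $v\in\mV_T$ contains an open neighborhood $\mN$ of $v$ such that $[w_0,w_1]_s\in\mN_1$ for all $w_0,w_1\in\mN$ and all $s\in[0,T]$.
\end{enumerate}
\end{lemma}

\subsection{Sets of Maximal Dimension}
A \emph{word} is a finite sequence $\bu=(u_1,\dots,u_m)$ in $U$. Given $x_*\in\mM$, we set
\[
E_\bu(\bt):=e^{t_mf_{u_m}}\circ\dots\circ e^{t_1f_{u_1}}(x_*),\qquad
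\Delta^m_T:=\Big\{\bt\in[0,\infty)^m\;:\;\sum_i t_i\le T\Big\},
\]
where $e^{tf_u}$ is the local flow of $f_u$. The map $E_\bu$ is defined and continuous on an open subset of $\rr^m$. Let $\Reach_\bu(T,x_*)$ be the set of its values on $\Delta^m_T$. Since zero durations are allowed, this set can only grow when letters are inserted into $\bu$. Define
\begin{equation}\label{kT}
k(T):=\max\big\{\dim K\;:\;K\text{ is a compact subset of }\Reach_\bu(T,x_*)\text{ for some word }\bu\big\}.
\end{equation}
The function $k$ is non-decreasing, with values in $\{0,\dots,n\}$. Hence it attains its maximum, and it is constant on some interval $(0,T_0]$.

\begin{definition}[Maximal set]\label{max-def}
A non-empty compact set $K\subset\mM$ is \emph{$T$-maximal} if
\begin{equation}\label{swept}
\dim\big\{\Phi_{[w_0,w_1]_s}(y)\;:\;y\in K',\ s\in[0,T]\big\}\le\dim K
\end{equation}
whenever $w_0,w_1\in\mV_T$ are piecewise constant and $K'\subset K$ is a compact set on which all the maps $\Phi_{[w_0,w_1]_s}$ are defined.
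\end{definition}

\begin{lemma}\label{max-lem}
If $K\subset\Reach_\bu(\tau,x_*)$ is compact and $\dim K=k(\tau+T)$, then $K$ is $T$-maximal.
\end{lemma}

\begin{proof}
Let $\bu'$ consist of $\bu$, followed by the successive values of $w_1$ and then by those of $w_0$, with the rest value omitted. The set in \eqref{swept} is a compact subset of $\Reach_{\bu'}(\tau+T,x_*)$.
\end{proof}

The next result is the central step of the paper. It says that a small change of a relaxed control can be compensated exactly by moving the initial point inside $K$.

\begin{theorem}[Confinement]\label{confine}
Every non-empty compact set $K\subset\mM$ contains a point $z$ with the following property. If $K$ is $T$-maximal, $v\in\mV_T$, and $\Phi_v(z)$ is defined, then $v$ has a neighborhood $\mN$ in $\mV_T$ such that
\[
\Phi_v(z)\in\Phi_w(K)\quad\text{for every }w\in\mN.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{stable-th}, some $S\subset K$ is stable in an open set $O$. Take any $z\in S$, and let $T$ and $v$ be as in the statement. By Lemma~\ref{flows}(ii), there are a compact neighborhood $N\subset O$ of $z$ and a neighborhood $\mN_1$ of $v$ such that $\Phi_w$ is defined on $N$ for all $w\in\mN_1$. Since $\Phi_v$ is injective, $\Phi_v(z)$ lies outside the compact set $\Phi_v(\partial N)$. After shrinking $\mN_1$, we therefore have
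\begin{equation}\label{away}
\Phi_w(z)\notin\Phi_{w'}(\partial N)\quad\text{for all }w,w'\in\mN_1.
\end{equation}

Choose $\mN\subset\mN_1$ as in Lemma~\ref{flows}(iii), and let $w_0,w_1\in\mN$ be piecewise constant. As $K$ is $T$-maximal, $\Psi_s:=\Phi_{[w_0,w_1]_{sT}}$ is a thin deformation of $K$ over $N$, with $\Psi_0=\Phi_{w_0}$ and $\Psi_1=\Phi_{w_1}$. By \eqref{away}, the premise of \eqref{stable} holds. Hence
\[
\Phi_{w_0}(z)\in\Phi_{w_1}(K\cap N).
\]
Given $w\in\mN$, let $w_0\to v$ and $w_1\to w$ through piecewise constant controls in $\mN$. The compactness of $K\cap N$ and Lemma~\ref{flows}(ii) give $\Phi_v(z)\in\Phi_w(K\cap N)$.
\end{proof}

\subsection{Two Open Mapping Results}
We now show that, under either of the hypotheses of Theorem~\ref{main}, maximal sets have interior points.

\begin{proposition}\label{open-global}
Suppose that \eqref{sys} is controllable by relaxed controls. If $K$ is $T$-maximal for every $T>0$, then $K$ has non-empty interior.
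\end{proposition}

\begin{proof}
Let $z\in K$ be given by Theorem~\ref{confine}, and fix $p\in\mM$. For an integer $b\ge1$, let $\mathcal W_b$ be the set of those $v\in\mV_b$ for which $\Phi_v^{-1}(p)$ is defined. For each $v\in\mathcal W_b$, controllability gives a relaxed control $h$ with $\Phi_h(z)=\Phi_v^{-1}(p)$, that is, $\Phi_{h*v}(z)=p$. By Theorem~\ref{confine}, applied to $h*v$, we have $p\in\Phi_w(\Phi_h(K))$ for all $w$ near $v$. Equivalently,
\[
\Phi_w^{-1}(p)\in\Phi_h(K)\quad\text{for all $w$ in a neighborhood of $v$.}
\]
The space $\mathcal W_b$ is separable and metrizable, so countably many of these neighborhoods cover it.

Every point of $\mM$ can be steered to $p$, and so has the form $\Phi_w^{-1}(p)$ for some $b$ and some $w\in\mathcal W_b$. Thus $\mM$ is covered by countably many sets $\Phi_h(K)$, each of which is $\sigma$-compact. By Baire's theorem one of them has an interior point. Since $\Phi_h$ is a homeomorphism between open sets, so does $K$.
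\end{proof}

To keep track of time, we use the \emph{clock system}
\begin{equation}\label{clock}
(\dot x,\dot t)=(f(x,u),1),\qquad u\in U,
\end{equation}
on $\mM\times\rr$. It satisfies {\bf (UH)}, so all of the above applies to it. We denote its flows by $\hat\Phi_v$. Note that its rest value stops the clock too. For $t>0$, let $W_t\subset\mM$ be the set of points that can be steered to $x_*$ by a relaxed control of duration exactly $t$ which does not use the rest value.

\begin{proposition}\label{open-local}
Suppose that the reversed system is STLC from $x_*$ by relaxed controls.
\begin{enumerate}[(i)]
\item The sets $W_t$ are neighborhoods of $x_*$, and they increase with $t$.
\item If $a>0$ and $K\subset W_a\times\rr$ is $2a$-maximal for \eqref{clock}, then $K$ has non-empty interior in $\mM\times\rr$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We claim that $0\in\co f(x_*,U)$. Otherwise there is a smooth function $\ell$ with $d\ell\cdot f_u>0$ near $x_*$, uniformly in $u$. This function increases along all short trajectories ending at $x_*$. So no point with $\ell>\ell(x_*)$ could be steered to $x_*$ in a short time, contrary to the hypothesis. By the claim, some constant relaxed control on $U$ keeps $x_*$ fixed. Hence $W_t$ contains every point that can be steered to $x_*$ in time at most $t$, which proves (i).

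(ii) Let $z=(y_0,t_0)\in K$ be given by Theorem~\ref{confine}. Since $y_0\in W_a$, some $h\in\mV_a$ satisfies
\[
\hat\Phi_h(z)=p:=(x_*,t_0+a).
\]
Let $o\in\mV_a$ be the control which is always at rest. By Theorem~\ref{confine}, applied to $h*o$, there is a neighborhood $\mN$ of $o$ in $\mV_a$ such that
\begin{equation}\label{conf-local}
p\in\hat\Phi_w\big(\hat\Phi_h(K)\big)\quad\text{for all }w\in\mN.
\end{equation}
If $\ve\in(0,a]$ is small, then $\mN$ contains every control which is at rest outside $[0,\ve]$. Indeed, any sequence of such controls with $\ve\to0$ converges to $o$.

Let $x\in W_{\ve/2}$ and $s\in[\ve/2,\ve]$. Then $x\in W_s$, so some $w\in\mN$ satisfies $\hat\Phi_w(x,t_0+a-s)=p$. Since $\hat\Phi_w$ is injective, \eqref{conf-local} gives $(x,t_0+a-s)\in\hat\Phi_h(K)$. Thus
\[
W_{\ve/2}\times[t_0+a-\ve,\ t_0+a-\ve/2]\subset\hat\Phi_h(K).
\]
The left-hand side has interior points, and therefore so does $K$.
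\end{proof}

\section{The Main Result}\label{s-main}
\subsection{A Version for Continuous Control Systems}
We say that a word $\bu=(u_1,\dots,u_m)$ \emph{steers $x$ to $y$ in time $T$} if $y=e^{t_mf_{u_m}}\circ\dots\circ e^{t_1f_{u_1}}(x)$ for some $t_i\ge0$ with sum $T$. The next two theorems contain Theorem~\ref{main}. They also show that the control values, and the number of switchings, can be fixed in advance.

\begin{theorem}[Global controllability]\label{global}
Assume {\bf (UH)}, and suppose that \eqref{sys} is controllable by relaxed controls. Then for every compact set $C\subset\mM$ there are $T>0$ and a word which steers any point of $C$ to any other in time at most $T$.
\end{theorem}

\begin{theorem}[Small-time local controllability]\label{local}
Assume {\bf (UH)} and let $x_*\in\mM$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item for every $T>0$, the closure of $\Reach(T,x_*)$ is a neighborhood of $x_*$;
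\item the system \eqref{sys} is STLC from $x_*$ by relaxed controls;
\item the reversed system is STLC from $x_*$ by relaxed controls;
\item for every $T>0$, there are a neighborhood $W$ of $x_*$ and a word which steers $x$ to $y$ in time exactly $T$, for all $x,y\in W$.
\end{enumerate}
\end{theorem}

Let $\mathsf T(x)$ and $\mathsf T_r(x)$ be the infima of the times in which $x$ can be steered to $x_*$ by piecewise constant and by relaxed controls, respectively. Statement (iii) says exactly that $\mathsf T_r$ is continuous at $x_*$. This alone rules out a gap between the two infima.

\begin{corollary}\label{gap}
Assume {\bf (UH)}. If $\mathsf T_r$ is continuous at $x_*$, then $\mathsf T=\mathsf T_r$ on all of $\mM$, and this function is upper semi-continuous.
\end{corollary}

Before giving the proofs, we illustrate the statements and the role of {\bf (UH)}.

\begin{example}
On $\rr\times\rr^2$, consider the system
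\[
\dot x=u\in\{-1,1\},\qquad \dot y=g(x):=\sqrt{|x|}\,\big(\cos\log|x|,\ \sin\log|x|\big),\qquad g(0):=0.
\]
It is a cascade, so {\bf (UH)} holds. The interval $[e^{-2\pi}\ve,\ve]$ contains four points at which $g$ is a positive multiple of $\mathbf e_1$, $-\mathbf e_1$, $\mathbf e_2$, $-\mathbf e_2$, respectively, of length at least $e^{-\pi}\sqrt\ve$. Moving $x$ from $0$ to $\ve$, and then to a given point of $[-\ve,\ve]$, changes $y$ by at most $3\ve^{3/2}$. A relaxed control can hold $x$ at each of the four points. With holding times at most $4e^\pi\ve$, we can thus give $y$ any final value of norm at most $\ve^{3/2}$. Hence the system is STLC from the origin by relaxed controls. By Theorem~\ref{local}, for every $T>0$ any two points near the origin are joined in time $T$ by a bang-bang control, with a bound on the number of switchings.
\end{example}

\begin{examples}\label{sharp}
\begin{enumerate}[(i)]
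\item \emph{One-sided uniqueness is not enough.} Solutions of $\dot x=\sgn(x)\sqrt{|x|}$ on $\rr$ are unique backward in time. Those issuing from $0$ cover a neighborhood of $0$ in any positive time, but no other point is steered to $0$. The reversed equation gives an example with forward uniqueness.
\item \emph{Uniqueness for piecewise constant controls is not enough.} On $\rr^2$, consider
\[
\dot x_1=u_1,\qquad \dot x_2=u_2\,x_2\,(x_1^2+x_2^2)^{-1/4},\qquad (u_1,u_2)\in\{-1,1\}^2,
\]
where the second right-hand side is $0$ at the origin. The four fields are continuous, and smooth away from the origin. An integral curve which is at the origin at time $t_0$ satisfies $|\dot x_2|\le|t-t_0|^{-1/2}|x_2|$, so $x_2\equiv0$ by Gronwall's lemma. Hence piecewise constant controls have unique trajectories, and they leave the line $x_2=0$ invariant.

A relaxed control with mean $(0,1)$, however, has the trajectories $(0,\pm t^2/4)$, and those with mean $(\pm1,0)$ produce horizontal translations. As the system is symmetric, it is both controllable and STLC from the origin by relaxed controls. It has neither property for piecewise constant controls.
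\end{enumerate}
\end{examples}

\begin{proof}[Proof of Theorem~\ref{global}]
Fix $x_*\in\mM$. Choose $\tau$, $\bu$ and a compact set $K\subset\Reach_\bu(\tau,x_*)$ whose dimension is the maximum of the function \eqref{kT}. By Lemma~\ref{max-lem}, $K$ is $T$-maximal for every $T$. By Proposition~\ref{open-global}, it has an interior point $q$.

Let $y\in\mM$, and take a relaxed control $v$ with $\Phi_v(q)=y$. By Lemma~\ref{flows}(ii), every piecewise constant $w$ close enough to $v$ satisfies $\Phi_w^{-1}(y)\in\inte K$. So $\Phi_w(K)$ is a neighborhood of $y$, and it is contained in some set $\Reach_{\bu'}(T',x_*)$. Cover $C$ by finitely many such neighborhoods and concatenate the corresponding words. The resulting word steers $x_*$ to every point of $C$ in bounded time.

The reversed system also satisfies the hypotheses. It yields a word which steers every point of $C$ to $x_*$ in bounded time. It remains to concatenate the two words.
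\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Clearly (iv) implies (i). For small $T$, the point $\Phi_v(x_*)$ is defined for all $v\in\mV_T$, so $\rReach(T,x_*)$ is compact by Lemma~\ref{flows}. Hence (i) implies (ii).

We next show that (iii) implies the following property:
\begin{enumerate}
\item[$(*)$] for every $T>0$, some word steers $x_*$ to every point of a neighborhood of $x_*$ in time exactly $T$.
\end{enumerate}
Let $\hat k$ be the function \eqref{kT} for the clock system and the initial point $(x_*,0)$. Choose $a\in(0,T/3]$ so that $\hat k$ is constant on $(0,3a]$. By Proposition~\ref{open-local}(i), we can choose $\tau\in(0,a]$ so that $\Reach(\tau,x_*)\subset W_a$. Let $K$ be a compact set of dimension $\hat k(\tau)$ which the clock system reaches from $(x_*,0)$, with one word, in time at most $\tau$. Then $K\subset W_a\times[0,\tau]$, and $K$ is $2a$-maximal by Lemma~\ref{max-lem}. By Proposition~\ref{open-local}(ii), it has an interior point $q=(y_1,t_1)$.

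Since $T-t_1\ge a$, we have $y_1\in W_{T-t_1}$. So $\hat\Phi_v(q)=(x_*,T)$ for some relaxed control $v$. For a piecewise constant $w$ close enough to $v$, we get $\hat\Phi_w^{-1}(x_*,T)\in\inte K$. Then $\hat\Phi_w(K)$ is a neighborhood of $(x_*,T)$, all of whose points are reached from $(x_*,0)$ with one word. The last coordinate is the total time spent on the letters of that word. This proves $(*)$.

Property $(*)$ implies (ii), so (iii) implies (ii). Exchanging the system with its reverse, we see that (ii) implies (iii). Consequently, under (ii) or (iii), property $(*)$ holds for both systems. Using it for each of them with the time $T/2$, we can steer $x$ to $x_*$ and then $x_*$ to $y$. This is (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
Let $\Phi_v(x)=x_*$ with $v\in\mV_t$, and let $W$ be given by Theorem~\ref{local}(iv) for a time $\ve>0$. A piecewise constant control close to $v$ sends a whole neighborhood of $x$ into $W$. So $\mathsf T\le t+\ve$ on this neighborhood. Since $\mathsf T_r\le\mathsf T$, both assertions follow.
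\end{proof}

\subsection{A Version for Lipschitz Differential Inclusions}
Let $F\colon\rr^n\rightrightarrows\rr^n$ have non-empty compact values and be locally Lipschitz for the Hausdorff distance. We compare the inclusions
\[
\dot x\in F(x)\qquad\text{and}\qquad\dot x\in\co F(x).
\]
Controllability and STLC are defined as before, using all absolutely continuous solutions. A non-convex $F$ may have no continuous selection, so the first inclusion need not give rise to any flow.

\begin{theorem}\label{inclusion}
\begin{enumerate}[(i)]
\item If $\dot x\in\co F(x)$ is controllable, then so is $\dot x\in F(x)$.
\item Suppose that $\dot x\in\co F(x)$ or $\dot x\in-\co F(x)$ is STLC from $x_*$. Then for every $T>0$ there is a neighborhood of $x_*$ any two points of which are joined, in either order, by a solution of $\dot x\in F(x)$ of duration exactly $T$.
\end{enumerate}
\end{theorem}

For the proof we need controllability in a form that withstands perturbations. Let $B$ be a closed Euclidean ball and let $\phi\colon B\to\rr^d$ be continuous. A point $q$ is a \emph{stable value} of $\phi$ if, for some $\delta>0$, every continuous $\psi\colon B\to\rr^d$ with $\|\psi-\phi\|_\infty\le\delta$ takes the value $q$. By translating $\psi$, one sees that every map $\delta/2$-close to $\phi$ then covers the ball of radius $\delta/2$ about $q$. In particular, the stable values form an open set. Moreover, if $\Phi$ is a homeomorphism between open sets which is defined on $\phi(B)$, then $\Phi(q)$ is a stable value of $\Phi\circ\phi$, as one sees by composing the perturbed map with $\Phi^{-1}$.

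\begin{proposition}\label{robust}
Let $\mM=\rr^n$, and let $f$ be locally Lipschitz in $x$, uniformly in $u$.
\begin{enumerate}[(i)]
\item Suppose that \eqref{sys} is controllable by relaxed controls, and let $x_*,y\in\rr^n$. Then there are a word $\bu$ of some length $m$, a closed ball $B\subset\rr^n$ and a continuous map $\theta\colon B\to[0,\infty)^m$ such that $y$ is a stable value of $E_\bu\circ\theta$.
\item Suppose that the statements of Theorem~\ref{local} hold, and let $T>0$. Then there are $\bu$, $B\subset\rr^{n+1}$ and $\theta$ as above such that $(x_*,T)$ is a stable value of $\big(E_\bu\circ\theta,\sum_i\theta_i\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We repeat the previous arguments, this time counting the parameters. A \emph{$j$-patch of duration $\tau$} is a set $E_\bu(\theta(D))$, where $D\subset\rr^j$ is compact and $\theta\colon D\to\Delta^m_\tau$ is a Lipschitz map into the domain of $E_\bu$. Since $E_\bu$ is locally Lipschitz, a $j$-patch has dimension at most $j$. Let $\kappa(\tau)$ be the largest $j$ for which some $j$-patch of duration $\tau$ has dimension exactly $j$. The function $\kappa$ is non-decreasing, with values in $\{0,\dots,n\}$.

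We claim that a $j$-patch $K$ of duration $\tau$ with $\dim K=j=\kappa(\tau+T)$ is $T$-maximal. Indeed, let $K'$, $w_0$, $w_1$ be as in Definition~\ref{max-def}, and put $D':=(E_\bu\circ\theta)^{-1}(K')$. The time which $[w_0,w_1]_s$ spends on each constancy interval of $w_1$ or $w_0$ is a Lipschitz function of $s$. So the set in \eqref{swept} is a $(j+1)$-patch of duration $\tau+T$, parametrized by $D'\times[0,T]$. By the definition of $\kappa$, its dimension is at most $j$.

(i) Let $j$ be the maximum of $\kappa$, and let $K=E_\bu(\theta(D))$ be a $j$-patch of dimension $j$. By the claim and Proposition~\ref{open-global}, $K$ has interior points, so $j=n$. Extend $\theta$ to a Lipschitz map from $\rr^n$ to the convex set $\Delta^m_\tau$. Then $\phi:=E_\bu\circ\theta$ is Lipschitz near $D$, and $\phi(D)$ has positive measure. By Rademacher's theorem and the area formula, $\phi$ has an invertible differential $L$ at some $s_0\in D$. Put $q:=\phi(s_0)\in K$.

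If $B$ is a small enough closed ball centered at $s_0$, and $\psi$ is close enough to $\phi|_B$, then
\[
s\mapsto s-L^{-1}(\psi(s)-q)
\]
maps $B$ into itself. By Brouwer's theorem, $q$ is a stable value of $\phi|_B$.

Take a relaxed control $v$ with $\Phi_v(q)=y$, and take $B$ so small that $\Phi_v$ is defined on $\phi(B)$. If a piecewise constant $w$ is close enough to $v$, then $\Phi_w$ is defined on $\phi(B)$ and $\Phi_w^{-1}(y)$ is a stable value of $\phi|_B$. Hence $y$ is a stable value of $\Phi_w\circ\phi|_B$, which is a map of the required form.

(ii) Let $\hat\kappa$ be the function $\kappa$ for the clock system and the initial point $(x_*,0)$. Choose $a\in(0,T/3]$ with $\hat\kappa$ constant on $(0,3a]$, and $\tau\in(0,a]$ with $\Reach(\tau,x_*)\subset W_a$. Let $K$ be a $j$-patch of duration $\tau$ and of dimension $j=\hat\kappa(\tau)$. By the claim and Proposition~\ref{open-local}(ii), $K$ has interior points, so $j=n+1$. Every point of $K\subset W_a\times[0,\tau]$ can be steered to $(x_*,T)$ by a relaxed control. We conclude as in (i), with $(x_*,T)$ in place of $y$.
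\end{proof}

\begin{proof}[Proof of Theorem~\ref{inclusion}]
We use two known results.
\begin{enumerate}[(a)]
\item \emph{Lipschitz parametrization} (\cite{Ornelas}; \cite[Chapter~9]{AF}). There is a map $P(y,C)$, defined for $y\in\rr^n$ and non-empty compact convex $C\subset\rr^n$, which is jointly Lipschitz and satisfies $P(y,C)\in C$, with $P(y,C)=y$ when $y\in C$.
\item \emph{Continuous relaxation} \cite{FR}. Let $G\colon\rr^n\rightrightarrows\rr^n$ be bounded and Lipschitz, with non-empty compact values. Let $s\mapsto\xi_s\in W^{1,1}([0,\bar T];\rr^n)$ be a continuous family of solutions of $\dot x\in\co G(x)$, $x(0)=x_*$, indexed by a compact metric space. Then for every $\delta>0$ there is a continuous family $s\mapsto\eta_s$ of solutions of $\dot x\in G(x)$, $x(0)=x_*$, with $\|\eta_s-\xi_s\|_\infty\le\delta$ for all $s$.
\end{enumerate}
Let $U$ be the closed unit ball of $\rr^n$, and set
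\[
f(x,u):=P\big(r(x)u,\ \co F(x)\big),\qquad r(x):=\max_{y\in F(x)}|y|.
\]
Then $f$ is locally Lipschitz and $f(x,U)=\co F(x)$. By Filippov's selection lemma and convexity, the relaxed trajectories of \eqref{sys} are exactly the solutions of $\dot x\in\co F(x)$.

(i) Given $x_*$ and $y$, let $\bu$, $B$, $\theta$ be as in Proposition~\ref{robust}(i). For $s\in B$, let $\xi_s$ be the trajectory from $x_*$ defined by $\bu$ and $\theta(s)$. Its duration is $\tau(s):=\sum_i\theta_i(s)$. All these trajectories lie in the interior of some closed ball. Let $\pi$ be the nearest-point projection onto that ball, and put $G:=F\circ\pi$.

Extend the $\xi_s$ to a common interval $[0,\bar T]$ as integral curves of $f(\pi(\cdot),u_m)$. They solve $\dot x\in\co G(x)$. They also depend continuously on $s$ in $W^{1,1}$, because the switching times do. Let $\eta_s$ be given by (b). For small $\delta$, the curve $\eta_s$ stays in the ball up to time $\tau(s)$, so it solves $\dot x\in F(x)$ there. The continuous map $s\mapsto\eta_s(\tau(s))$ is $\delta$-close to $E_\bu\circ\theta$, and hence takes the value $y$.

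(ii) By Theorem~\ref{local}, we can apply Proposition~\ref{robust}(ii) with the time $T/2$. Define $\eta_s$ and $\tau(s)$ as above. For small $\delta$, the map $s\mapsto(\eta_s(\tau(s)),\tau(s))$ covers a neighborhood of $(x_*,T/2)$. So solutions of $\dot x\in F(x)$ lead from $x_*$ to all nearby points in time exactly $T/2$. The same holds for $-F$, and the assertion follows by concatenation.
\end{proof}

\subsection{A $C^0$ Krener Theorem}
Krener's theorem \cite{Krener} states that the \emph{forward} integral curves of a smooth bracket-generating family reach a set with non-empty interior. We show that the only thing needed from the brackets is a property of the orbits.

In this subsection {\bf (UH)} is not assumed. We require only that each $f_u$ have unique integral curves, forward and backward in time. Then each $f_u$ generates a continuous local flow, and \eqref{kT} still makes sense. For an open set $G$ and $x\in G$, let $\Orb(x,G)$ be the set of points joined to $x$, inside $G$, by finitely many forward or backward integral arcs of the fields $f_u$.

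\begin{theorem}\label{krener}
For an open set $\Omega\subset\mM$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item for every open $G\subset\Omega$ and every $x\in G$, the closure of $\Orb(x,G)$ has non-empty interior;
\item for every $x_*\in\Omega$ and every $T>0$, the set $\Reach(T,x_*)$ has non-empty interior.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (ii) implies (i), since $\Reach(T,x)\subset\Orb(x,G)$ for small $T$.

Assume (i). Choose $\tau\in(0,T]$ so that $\Reach(\tau,x_*)\subset\Omega$ and $k(2\tau)=k(\tau)$. Let $K\subset\Reach_\bu(\tau,x_*)$ be compact, of dimension $k(\tau)$, and let $S\subset K$ be stable in $O$. Fix $z\in S$ and a compact neighborhood $N\subset O\cap\Omega$ of $z$, and put $G:=\inte N$.

We claim that if an integral arc of some $f_u$ lies in $G$ and has one end in $S$, then its other end is in $S$ too. Let the arc go from $y$ to $y'=e^{tf_u}(y)$, with $t\ge0$. By subdividing it, we may assume that $t\le\tau$ and that $e^{tf_u}$ is defined on $N$. The maps $\Psi_s:=e^{stf_u}$, $s\in[0,1]$, send $K\cap N$ into $\Reach_{(\bu,u)}(2\tau,x_*)$, so they form a thin deformation of $K$ over $N$. Since the arc lies in $G$, we have $y'\notin\Psi_s(K\cap\partial N)$ for all $s$.

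If $y'\in S$, then \eqref{stable} gives $y'\in e^{tf_u}(S\cap N)$, that is, $y\in S$. If $y\in S$, we apply \eqref{stable} to the deformation $s\mapsto\Psi_{1-s}$ and obtain $y'\in S$. This proves the claim.

It follows that $\Orb(z,G)\subset S\subset K$. As $K$ is closed, it has non-empty interior by (i).
\end{proof}

\begin{corollary}
Let $f_1,\dots,f_\nu$ be locally Lipschitz vector fields which are $L^\infty$ bracket-generating, in the sense of \cite[Definition~1.4]{FGR}, at every point near $x_*$. Then for every $T>0$ the points reached from $x_*$ in time at most $T$ by concatenating forward integral arcs of $f_1,\dots,f_\nu$ form a set with non-empty interior.
\end{corollary}

\begin{proof}
By \cite[Theorem~1.5]{FGR}, the family $\{\pm f_1,\dots,\pm f_\nu\}$ is STLC from every point at which it is $L^\infty$ bracket-generating. So $\Orb(x,G)$ is a neighborhood of $x$ for all $x$ near $x_*$ and all open $G\ni x$. Now apply Theorem~\ref{krener}.
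\end{proof}

\appendix
\section{Proof of Theorem~\ref{stable-th}}\label{a-dim}
Let $\cH_*$ denote unreduced \v Cech homology with coefficients in the compact group $\rr/\mathbb Z$, on pairs of compact metric spaces. We use the following classical facts (see \cite[Chapters~I, IX and~X]{ES} for the first three, and \cite[Chapter~VIII]{HW} for the last).
\begin{enumerate}[(H1)]
\item The theory $\cH_*$ is homotopy invariant and exact.
\item If $X$ and $B$ are closed subsets of a compact metric space, then inclusion induces an isomorphism $\cH_j(X,X\cap B)\cong\cH_j(X\cup B,B)$. Consequently, the relative Mayer-Vietoris sequence of two closed subsets is exact.
\item If $B_1\supset B_2\supset\cdots$ are closed in $X$, then $\cH_j(X,\bigcap_iB_i)$ is the inverse limit of the groups $\cH_j(X,B_i)$.
\item If $X$ is non-empty and finite-dimensional, then $\dim X$ is the largest $j$ such that $\cH_j(X,B)\ne0$ for some closed $B\subset X$ (Alexandroff's theorem).
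\end{enumerate}

\emph{Step 1: the set $S$.} Let $k:=\dim K$. By (H4), there are a closed set $A\subset K$ and a non-zero class $c\in\cH_k(K,A)$. For a relatively open set $V\subset K\setminus A$, let $c_V$ be the image of $c$ in $\cH_k(K,K\setminus V)$. If $c_V=0$, then $c_{V'}=0$ for every open $V'\subset V$. Put $O:=\mM\setminus A$ and
\[
S:=\{z\in K\setminus A\;:\;c_V\ne0\text{ for every relatively open }V\subset K\setminus A\text{ containing }z\}.
\]

We check that $S\ne\emptyset$. In the Mayer-Vietoris sequence
\[
\cH_{k+1}\big(K,K\setminus(V_1\cap V_2)\big)\to\cH_k\big(K,K\setminus(V_1\cup V_2)\big)\to\cH_k(K,K\setminus V_1)\oplus\cH_k(K,K\setminus V_2),
\]
the first group vanishes by (H4). So $c_{V_1}=0$ and $c_{V_2}=0$ imply $c_{V_1\cup V_2}=0$. If $S$ were empty, $K\setminus A$ would therefore be the union of an increasing sequence of open sets $V_i$ with $c_{V_i}=0$. By (H3) we would get $c=0$, a contradiction.

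\emph{Step 2: localization.} Let $N\subset O$ be compact. Put $K':=K\cap N$, $A':=K\cap\partial N$ and $V_*:=K'\setminus A'=K\cap\inte N$. By (H2), for every open $V\subset V_*$, inclusion induces an isomorphism
\[
\cH_k(K',K'\setminus V)\cong\cH_k(K,K\setminus V).
\]
We use it to regard $c_V$ as an element of the first group. Then $c_V$ is the image of $c':=c_{V_*}\in\cH_k(K',A')$.

\emph{Step 3: the deformation.} Let $\Psi$ be a thin deformation of $K$ over $N$. Let $Y$ be its image, so that $\dim Y\le k$, and put $B:=\Psi(A'\times[0,1])$. Let $W\subset Y\setminus B$ be relatively open in $Y$. For $i=0,1$, the set $V_i:=\Psi_i^{-1}(W)$ is an open subset of $V_*$. We claim that
\begin{equation}\label{inj}
(\Psi_i)_*\colon\cH_k(K',K'\setminus V_i)\to\cH_k(Y,Y\setminus W)\quad\text{is injective.}
\end{equation}
Indeed, put $L_i:=\Psi_i(K')\cup(Y\setminus W)$. Since $\Psi_i$ is an embedding, (H2) identifies the source of \eqref{inj} with $\cH_k(L_i,Y\setminus W)$. In the exact sequence
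\[
\cH_{k+1}(Y,L_i)\to\cH_k(L_i,Y\setminus W)\to\cH_k(Y,Y\setminus W),
\]
the first group vanishes by (H4). This proves \eqref{inj}.

The maps $\Psi_0$ and $\Psi_1$ are homotopic as maps of pairs $(K',A')\to(Y,Y\setminus W)$. So they send $c'$ to the same class, that is, $(\Psi_0)_*c_{V_0}=(\Psi_1)_*c_{V_1}$. By \eqref{inj},
\begin{equation}\label{iff}
c_{\Psi_0^{-1}(W)}\ne0\quad\Longleftrightarrow\quad c_{\Psi_1^{-1}(W)}\ne0.
\end{equation}

Now let $z\in S\cap N$ with $p:=\Psi_0(z)\notin B$, and let $W$ range over the open neighborhoods of $p$ in $Y\setminus B$. The left-hand side of \eqref{iff} holds for all such $W$, and hence so does the right-hand side. In particular, $\Psi_1^{-1}(W)$ is never empty. As $\Psi_1(K')$ is closed, $p=\Psi_1(z')$ for some $z'\in K'$, and $z'\in V_*$ because $p\notin B$. Since $\Psi_1$ is an embedding, the sets $\Psi_1^{-1}(W)$ form a basis of neighborhoods of $z'$ in $K$. Therefore $z'\in S$, which proves \eqref{stable}.\qed

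\section{Proof of Lemma~\ref{flows}}\label{a-flows}
We regard $\mM$ as a closed submanifold of a Euclidean space, so that trajectories are solutions of an integral equation.

(i) Given $v\in\mV_T$, put $\sigma(t):=\int_0^tv(r)(U)\,dr$. Restrict the measure $v(t)(du)\,dt$ to $[0,T]\times U$, and push it forward by $(t,u)\mapsto(\sigma(t),u)$. The first marginal of the result is the Lebesgue measure on $[0,\sigma(T)]$. Its disintegration is thus a relaxed control $\tilde v$ with values on $U$, which depends only on $v$.

A trajectory $x(\cdot)$ of $v$ satisfies $|x(t)-x(t')|\le C|\sigma(t)-\sigma(t')|$ on compact intervals, so $x=\tilde x\circ\sigma$ for a locally Lipschitz $\tilde x$. A change of variables in the integral equation shows that $\tilde x$ is a trajectory of $\tilde v$. This gives {\bf (UH)} for the enlarged system, and shows that $\Phi_v(x)\in\rReach(T,x)$. If $v$ is piecewise constant, so is $\tilde v$. Conversely, a control of duration less than $T$ can be completed with the rest value.

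(ii) Let $(v_j,x_j)\to(v,x)$, and suppose that the trajectory $\xi$ of $v$ from $x$ exists on $[0,T]$. Let $C\subset\mM$ be a compact neighborhood of its image. For large $j$, Carath\'eodory's existence theorem gives a trajectory $\xi_j\colon[0,t_j]\to C$ of $v_j$ from $x_j$ such that either $t_j=T$ or $\xi_j(t_j)\in\partial C$. Extend $\xi_j$ as a constant after $t_j$.

These curves are equi-Lipschitz. So every subsequence has a further subsequence along which $t_j\to t_\infty$ and $\xi_j\to\xi_\infty$ uniformly. For $t<t_\infty$, the uniform continuity of $f$ on $C\times U$ and the convergence $v_j\to v$ allow us to pass to the limit in
\[
\xi_j(t)=x_j+\int_0^t\!\!\int f(\xi_j(r),u)\,v_j(r)(du)\,dr.
\]
By {\bf (UH)}, $\xi_\infty=\xi$ on $[0,t_\infty]$. Thus $\xi_j(t_j)\to\xi(t_\infty)\in\inte C$, which forces $t_j=T$ for large $j$. It follows that $\Phi_{v_j}(x_j)$ is defined for large $j$ and converges to $\Phi_v(x)$. The assertion about $\Phi_v^{-1}$ is the same statement for the reversed system.

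(iii) The map $(w_0,w_1,s)\mapsto[w_0,w_1]_s$ is continuous. Indeed, for fixed $s$ one tests against $\varphi\mathbf 1_{[0,s)}$ and $\varphi\mathbf 1_{[s,T]}$, and replacing $s$ by $s'$ changes the integral of $\varphi$ by at most $2\big|\int_s^{s'}\|\varphi(t,\cdot)\|_\infty\,dt\big|$. This map sends the compact set $\{v\}\times\{v\}\times[0,T]$ to $v$. The assertion follows from the tube lemma.\qed

\begin{thebibliography}{99}

\bibitem{AF} J.-P. Aubin and H. Frankowska, \emph{Set-Valued Analysis}, Birkh\"auser, 1990.

\bibitem{BM} M. Bivas and M. Minkov, \emph{Linearization and local controllability of nonautonomous differential inclusions}, arXiv:2611.19997 (2026).

\bibitem{BJ} K. Borsuk and J. W. Jaworowski, \emph{On labil and stabil points}, Fund. Math. \textbf{39} (1952), 159--175.

\bibitem{BCFS} U. Boscain, D. Cannarsa, V. Franceschi and M. Sigalotti, \emph{Local controllability does imply global controllability}, arXiv:2110.06631 (2021).

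\bibitem{Bryant} J. L. Bryant, \emph{Homologically arc-homogeneous ENRs}, Geom. Topol. Monogr. \textbf{9} (2006), 1--6.

\bibitem{ES} S. Eilenberg and N. Steenrod, \emph{Foundations of Algebraic Topology}, Princeton University Press, 1952.

\bibitem{FGR} E. Feleqi, R. Gupta and F. Rampazzo, \emph{An $L^\infty$ Rashevskii-Chow theorem}, arXiv:2509.07572 (2025).

\bibitem{Frankowska} H. Frankowska, \emph{Local controllability and infinitesimal generators of semigroups of set-valued maps}, SIAM J. Control Optim. \textbf{25} (1987), 412--432.

\bibitem{FR} A. Fryszkowski and T. Rze\.zuchowski, \emph{Continuous version of Filippov-Wa\.zewski relaxation theorem}, J. Differential Equations \textbf{94} (1991), 254--265.

\bibitem{Grasse84} K. A. Grasse, \emph{On accessibility and normal accessibility: the openness of controllability in the fine $C^0$ topology}, J. Differential Equations \textbf{53} (1984), 387--414.

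\bibitem{Grasse92} K. A. Grasse, \emph{On the relation between small-time local controllability and normal self-reachability}, Math. Control Signals Systems \textbf{5} (1992), 41--66.

\bibitem{Grasse95} K. A. Grasse, \emph{Reachability of interior states by piecewise constant controls}, Forum Math. \textbf{7} (1995), 607--628.

\bibitem{GS} K. A. Grasse and H. J. Sussmann, \emph{Global controllability by nice controls}, in: Nonlinear Controllability and Optimal Control, Marcel Dekker, 1990, 33--79.

\bibitem{HP} H. Hopf and E. Pannwitz, \emph{\"Uber stetige Deformationen von Komplexen in sich}, Math. Ann. \textbf{108} (1933), 433--465.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Jafarpour} S. Jafarpour, \emph{On small-time local controllability}, arXiv:1604.02432 (2016).

\bibitem{Krener} A. J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

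\bibitem{Ornelas} A. Ornelas, \emph{Parametrization of Carath\'eodory multifunctions}, Rend. Sem. Mat. Univ. Padova \textbf{83} (1990), 33--44.

\bibitem{RS} F. Rampazzo and H. J. Sussmann, \emph{Set-valued differentials and a nonsmooth version of Chow's theorem}, in: Proceedings of the 40th IEEE Conference on Decision and Control, 2001, 2613--2618.

\bibitem{Sussmann76} H. J. Sussmann, \emph{Some properties of vector field systems that are not altered by small perturbations}, J. Differential Equations \textbf{20} (1976), 292--315.

\bibitem{Sussmann87} H. J. Sussmann, \emph{A general theorem on local controllability}, SIAM J. Control Optim. \textbf{25} (1987), 158--194.

\bibitem{Warga} J. Warga, \emph{Optimal Control of Differential and Functional Equations}, Academic Press, 1972.

\end{thebibliography}

\end{document}
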